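# Sharp capacity bounds for string-duplication systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farnoud, Schwartz and Bruck determined the capacity of end duplication and of fixed-length tandem duplication. They left it undetermined for reversed tandem duplication, tandem duplication of length at least $k$, and duplication with a gap. We determine all three capacities up to an additive $O(1/k)$, uniformly in the alphabet and the seed. For reversed duplication the error is $o(1/k)$, and for large gaps the answer is exact. We also improve both bounds for unrestricted tandem duplication.

## 1. Introduction

Write $x(i,j]=x_{i+1}\cdots x_j$ and $\log=\log_2$. The *cut* $p$ of a word $x$ is the place just after $x_p$. Each rule below inserts a block at a cut $p\le |x|$, provided the indicated factor exists.

- **Reversed duplication** inserts the reversal of $x(p-k,p]$. More generally, we also apply a fixed involution $a\mapsto\bar a$ to the inserted letters. The identity gives the reversed tandem rule of [1], and a fixed-point-free involution gives the reverse-complement rule of [4].
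- **Tandem duplication of length $\ge k$** inserts $x(p-\ell,p]$, for any $\ell\ge k$.
- **Duplication with gap $k'\ge1$** inserts $x(p-K,p-k']$, where $K=k+k'$.

Let $S(s)$ be the set of descendants of a seed $s$, where $|s|\ge k$ (or $|s|\ge K$ for the gap rule). Let $\Sigma$ be the set of letters occurring in $S(s)$, and put $q=|\Sigma|$. Define
$$\mathrm{cap}=\limsup_{n\to\infty}\frac1n\log|S(s)\cap\Sigma^n|,\qquad \Lambda=2^{k\cdot\mathrm{cap}}.$$
The capacity is *full* if it equals $\log q$. The system is *fully expressive* if every word over $\Sigma$ is a factor of a descendant. We often use the obvious fact that if $u$ is a factor of a descendant of $s$, then the capacity for seed $s$ is at least that for seed $u$.

### Previous results

The following are the best capacity bounds I know of. Results of [1] are quoted from its arXiv version.

**Reversed duplication.** For the identity involution and $k,q\ge2$, the system is fully expressive and $\Lambda\ge2$, with better numerical bounds for $k=2,3$ [1]. Ben-Tolila and Schwartz [4] characterized the fully expressive reverse-complement systems and proved full capacity for $q=k=2$ with seed $00$.

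**Tandem duplication.** For $q\ge2$, [1] gives $\Lambda\ge r^k$, where $r>1$ solves $r^{k+1}=r+1$. This bound is less than $2$. For $k=1$, the binary capacity is full. For $k=1$ and $q\ge3$, the lower bound of [1] was improved by Jain, Farnoud and Bruck [2], whose results give $2^{\mathrm{cap}}\ge(3+\sqrt5)/2=2.618\ldots$.

**Duplication with a gap.** The paper [1] characterizes zero capacity and gives a congruence obstruction to full capacity. For a seed $u$ of length $K$, it also proves
$$\Lambda\ge1+d_H\big(u(0,k],\,(uu)(k,2k]\big),\tag{1}$$
where $d_H$ is Hamming distance. This bound never exceeds $k+1$.

### New results

**Theorem 1 (reversed duplication).** For every involution, alphabet and seed,
$$\Lambda\le\frac{(2k)^{2k}}{(2k-1)^{2k-1}}<2ek.$$
If $q\ge2$ and the system is fully expressive, then $\Lambda\ge2ek\,(1-O(k^{-1/25}))$, with an absolute implied constant. In particular, for reversed tandem duplication from any nonconstant seed,
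$$\mathrm{cap}=\frac{\log(2ek)-o(1)}{k}.$$

Thus for $k,q\ge2$, full capacity is impossible unless $(q,k)$ is $(2,2)$, $(2,3)$, $(2,4)$ or $(3,2)$. In particular, it is impossible over the DNA alphabet.

**Theorem 2 (tandem duplication of length $\ge k$).** For fixed $q\ge2$ and $k\to\infty$, uniformly in the seed,
$$\Big(1-\frac1q-o(1)\Big)\frac{ek^2}{2\ln k}\le\Lambda\le(1+o(1))\frac{ek^2}{2\ln k}.$$
Moreover, $\mathrm{cap}=(2\log k-\log\log k+O(1))/k$ uniformly over all $q\ge2$.

**Theorem 3 (unrestricted tandem duplication).** For $k=1$ and every seed with $q\ge3$ letters,
$$2.9<2^{\mathrm{cap}}<4.37.$$
In particular, the capacity is not full for $q\ge5$.

For the gap rule, put $d=\gcd(k,k')$. Let $\Sigma_r$ be the set of letters of $s$ at positions congruent to $r$ modulo $d$, and let $a$ be the number of residues with $|\Sigma_r|\ge2$. The case $a=0$ is the zero-capacity case of [1]. Set
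$$L=aK/d,\qquad Q=\prod_{r=1}^d|\Sigma_r|^{k/d}.$$

**Theorem 4 (duplication with a gap).** For all $k,k'\ge1$ and every seed with $a\ge1$,
$$\tfrac1{11}\min\{L,Q\}\le\Lambda\le\min\{2eL,Q\}.$$
If $K\ge kQ$, then $\Lambda=Q$, that is, $\mathrm{cap}=\frac1d\sum_{r=1}^d\log|\Sigma_r|$.

For coprime $k,k'$, the capacity is therefore full when $K\ge kq^k$, and not full when $K<q^k/(2e)$.

I do not determine the exact capacity in Theorem 3, or close the factor $1-1/q$ in Theorem 2.

**Credit for methods.** Section 2 sharpens the reordering argument that Alon, Bruck, Farnoud and Jain [3] used for duplication distance. Applied directly to tandem capacity, their count gives $(3+o(1))(\log k)/k$. Sections 4 and 5 insert blocks from right to left, at cuts where the first inserted letter differs from the next old letter. A one-level version of this device appears in Zabokritskiy's endpoint-multiplicity lemma [5], where it is used for packing bounds.

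## 2. Upper bounds

Describe a derivation by its cuts $p_t$ and inserted lengths $\ell_t$, for $1\le t\le T$. Put $w_t=k$ for the reversed rule, $w_t=K$ for the gap rule, and $w_t=\ell_t-k$ for the tandem rule.

**Lemma 5.** Every descendant has a derivation with $p_{t+1}>p_t-w_t$ for all $t<T$.

*Proof.* Choose a derivation maximizing $\sum p_t$. Suppose a step $(p,\ell)$ is followed by $(p',\ell')$ with $p'\le p-w_t$. We claim that $(p',\ell')$ followed by $(p+\ell',\ell)$ gives the same word, contradicting maximality.

For the reversed and gap rules, the insertion at $p'$ lies before the factor copied by the other step, so the claim is clear. For the tandem rule, $p'\le p$ and $p'-\ell'\le p-\ell$. Both orders therefore turn $x$ into $x(0,p']\,x(p'-\ell',p]\,x(p-\ell,|x|]$. ∎

For such a derivation of a word of length $n$, the positive integers $p_t+\sum_{j<t}w_j$ strictly increase. Given the lengths $\ell_t$, the number of these derivations is thus at most
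$$\binom{n+\sum_t w_t}{T}.\tag{2}$$

For the two fixed-length rules, $n=|s|+kT$. Taking $T$-th roots in (2) gives the upper bound in Theorem 1. For the gap rule it gives
$$\Lambda\le e(K+k)\le2eK.\tag{3}$$

For the tandem rule, let $\eta>0$ and $0<z<1$. There are at most $z^{-n}(z^k/(1-z))^T$ sequences of lengths, and (2) is at most $(1+\eta)^{2n-kT}\eta^{-T}$. Summing over $T\le n$ shows that
$$z^k\le\eta(1-z)(1+\eta)^k\quad\Longrightarrow\quad2^{\mathrm{cap}}\le(1+\eta)^2/z.\tag{4}$$

Fix $\varepsilon>0$. Take $\eta=1/k$ and $z=(1+\eta)e^{-\lambda/k}$, where $e^\lambda=(1+\varepsilon)k^2/(2\ln k)$. The hypothesis of (4) becomes $e^{-\lambda}\le(1-z)/k$. It holds for large $k$, since $1-z\sim2(\ln k)/k$. Hence $\Lambda\le e^{\lambda+1}$. This proves the upper bound in Theorem 2, uniformly in $q$.

## 3. The lower bound in Theorem 1

We run a random derivation of the form in Lemma 5 on a periodic word, and show that it can usually be recovered from its result. Throughout, $k$ is sufficiently large, and
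$$m=\lceil8\log k\rceil+5,\quad T=\lfloor k^{1/12}\rfloor,\quad R=\lceil10\sqrt T\rceil+1,\quad B=10T^2,\quad M=(2B+1)m.$$
In particular, $k>3BM$. Write $\|b\|_n$ for the distance from $b$ to $n\mathbb Z$.

### The periodic word

For $v\in\Sigma^k$, let $y$ be the bi-infinite word of period $2k$ with $y(0,2k]=v_1\cdots v_k\bar v_k\cdots\bar v_1$. Then $y_{1-i}=\bar y_i$. We choose $v$ so that
$$y(i,i+m]=y(j,j+m]\quad\Longrightarrow\quad i\equiv j\pmod{2k}.\tag{5}$$

To see that this is possible, take $v$ uniformly at random and fix $i\not\equiv j$. At most one of the $m$ equations $y_{i+r}=y_{j+r}$ has the same variable $v_h$ on both sides, since this requires $i+j+2r\equiv1\pmod{2k}$. Each variable occurs in at most four equations. The graph of the other equations thus has at least $(m-1)/2$ non-isolated vertices, and contains a forest with at least $(m-1)/4$ edges. So all the equations hold with probability at most $2^{-(m-1)/4}\le1/(2k^2)$. There are fewer than $2k^2$ unordered pairs of residues, so a suitable $v$ exists.

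### The random derivation

Let $G_1,G_2,\ldots$ be independent geometric variables on $\{1,2,\ldots\}$ with mean $2k$. Put
$$p_0=(R-1)k,\qquad p_t=p_{t-1}-k+G_t.$$
Let $x^0=y$. Obtain $x^t$ from $x^{t-1}$ by duplicating at $p_t$, keeping the positions up to $p_t$ fixed.

We have $x^t_i=y_{i+\sigma_t(i)}$, where $\sigma_0=0$ and, writing $p=p_t$,
$$\sigma_t(i)=\begin{cases}\sigma_{t-1}(i),&i\le p,\\-2p-\sigma_{t-1}(2p+1-i),&p<i\le p+k,\\\sigma_{t-1}(i-k)-k,&i>p+k.\end{cases}\tag{6}$$

Define sets of cuts as follows. Let $C_0=\emptyset$. Let $C_t$ consist of $p$, $p+k$, and these images of each $c\in C_{t-1}$:

- $c$, if $c<p$;
- $2p-c$, if $p-k<c<p$;
- $c+k$, if $c>p$.

Then $|C_t|$ is nondecreasing, and $\sigma_t(i)=\sigma_t(i+1)$ unless $i\in C_t$.

Let $V_t$ consist of the values of $\sigma_{t-1}$ and their negatives. It contains $0$. Call $(p_1,\ldots,p_T)$ *good* if:

- **(a)** $\left|\sum_{j\le t}(G_j-2k)\right|\le(R-1)k$ for all $t\le T$;
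- **(b)** $|C_T|<B$;
- **(c)** $\|jp_t+w\|_k>2M$ for all $1\le t\le T$, $j\in\{2,4\}$ and $w\in V_t+V_t+V_t+V_t$.

**Lemma 6.** The derivation is good with probability at least $1/2$.

*Proof.* Since $\operatorname{Var}G_j\le4k^2$, Kolmogorov's inequality shows that (a) fails with probability at most $0.04$.

For (b), put $h_t=\sup_b\Pr(p_{t+1}+b\in C_t)$, so $h_0=0$. If $b\notin\{0,k\}$, the event $p_t+b\in C_t$ equals the event $p_t+b'\in C_{t-1}$, where $b'\in\{b,-b,b-k\}$ depends only on $b$. Its probability is therefore at most $h_{t-1}$. The variable $G_{t+1}$ is independent of $(p_t,C_t)$ and takes each value with probability at most $1/(2k)$. Hence $h_t\le h_{t-1}+1/k$, and $h_t\le t/k$. It follows that
$$\mathbb E|C_t|-\mathbb E|C_{t-1}|\le2+kh_{t-1}\le t+1.$$
Thus $\mathbb E|C_T|\le T^2$, and (b) fails with probability at most $0.1$.

Given the past, $p_t$ takes each residue modulo $k$ with probability at most $2/k$. If $|C_{t-1}|<B$, then $|V_t|\le2B$, so (c) fails at step $t$ with conditional probability $O(B^4M/k)$. The sum over $t$ is $O(T^{11}(\log k)/k)=o(1)$. ∎

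### Recovering a good derivation

Fix a good derivation. We first claim that
$$\|\sigma_t(i+k)-\sigma_t(i)+k\|_{2k}>2M\quad\text{for all }i\text{ and }0\le t\le T.\tag{7}$$
This holds for $t=0$. At step $t$, call the positions in $(p_t,p_t+k]$ *new* and all others *old*. If $i$ and $i+k$ are both old, they lie on the same side of the new block, and induction applies. Otherwise exactly one is new. By (6), the expression is then congruent modulo $k$ to $\pm2p_t+w$ with $w\in V_t+V_t$, and (c) applies.

Call $c$ a *centre* of $x$ if $x_{c+r}=\overline{x_{c+1-r}}$ for $1\le r\le k$. If $c$ is a centre of $x^t$, then any $M$ consecutive values of $r$ in $[1,k]$ include one with
$$\sigma_t(c+r)+\sigma_t(c+1-r)\equiv-2c\pmod{2k}.\tag{8}$$
Indeed, by (b), both terms are constant on some $m$ consecutive values of $r$ among them. If the constants are $\sigma$ and $\sigma'$, then $y_{r+c+\sigma}=y_{r-c-\sigma'}$ for these $r$, and (5) gives (8).

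**Lemma 7.** For $1\le t\le T$, the word $x^t$ has no centre strictly between $p_t$ and $p_t+2k$.

*Proof.* Write $p=p_t$, and suppose $c=p+u$ is a centre with $0<u<2k$. Below, $w$ and $w'$ denote elements of $V_t+V_t$.

*Case 1: $u<M$.* Since $p$ is also a centre, $x^t_i=x^t_{i+2u}$ for $p-k<i\le p$. By (b), $\sigma_t$ is constant on a subinterval of $(p-k,p]$ of length $3M$. So $y$ has equal factors of length $m$ at distance $2u$, contradicting (5).

*Case 2: $M\le u\le k-M$.* For $r\le M$, both positions in (8) are new, so $2c\equiv4p+w\pmod k$. For $r>k-M$, both are old, so $2c\equiv w'\pmod k$. This contradicts (c).

*Case 3: $u=k+\delta$ with $|\delta|<M$.* Choose an interval $(p+b,p+b+3M]\subseteq(p,p+k]$ on which $\sigma_{t-1}$ is constant. Apply (8) with $r\in(b+M,b+2M]$. Here $c+1-r$ is new and $c+r$ is old, so (6) gives
$$\sigma_{t-1}(p+r+\delta)-\sigma_{t-1}(p+r-\delta-k)+k\equiv-2\delta\pmod{2k}.$$
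The first term equals $\sigma_{t-1}(p+r-\delta)$. This contradicts (7).

*Case 4: $k+M\le u\le2k-M$.* For $r\le M$, both positions are old, so $2c\equiv w'\pmod k$. For $r>k-M$, exactly one is new, so $2c\equiv2p+w\pmod k$. This contradicts (c).

*Case 5: $u>2k-M$.* For $r\le M$, both positions are old, so $2p+2u\equiv w'\pmod k$. Since $\|2u\|_k<2M$, this contradicts (c). ∎

It follows that $p_t$ is the largest centre of $x^t$ not divisible by $k$. It is a centre, and $k\nmid p_t$ by (c). A larger such centre $c$ would satisfy $c\ge p_t+2k$ by Lemma 7. Then $c-k\ge p_t+k>p_{t-1}$ would be a centre of $x^{t-1}$. For $t>1$ this is impossible by induction. For $t=1$ it is impossible because, by (8), every centre of $y$ is divisible by $k$.

Thus $x^t$ determines $p_t$ and $x^{t-1}$. Distinct good derivations therefore give distinct words $x^T$.

### Counting

By (a), each good derivation has probability
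$$(2k)^{-T}\Big(1-\frac1{2k}\Big)^{\sum_{j\le T}G_j-T}\le(2ek)^{-T}e^R.$$
So the number of good derivations is $N\ge\frac12(2ek)^Te^{-R}$.

Condition (a) also gives $k\le p_t\le2Rk+(t-1)k$. Hence these are legal derivations from the finite word $Y=y(0,2Rk]$, and they produce $N$ distinct words of length $(2R+T)k$.

Every power $Y^j$ is a descendant of $v$, and its $j$ blocks can be treated independently. By full expressiveness, $v$ is a factor of a descendant of $s$. Therefore
$$\Lambda\ge N^{1/(T+2R)}\ge2ek\,\exp\!\big(-O((\log k)/\sqrt T)\big).$$
This proves Theorem 1. ∎

## 4. The lower bound in Theorem 2

Tandem duplication of length $\ge k$ is fully expressive. Start from $ss$. Given a descendant with prefix $ssw$, duplicate the factor running from a letter $b$ in the first $s$ to the end of that prefix. The result has prefix $sswb$. We may therefore choose any convenient seed over $\Sigma$. In particular, the binary lower bound holds for all $q\ge2$, which gives the uniformity in the theorem.

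Fix $0<\beta<(1-1/q)e/2$. Put $e^\lambda=\beta k^2/\ln k$, $z=e^{-\lambda/k}$, and
$$m=\lceil\sqrt k\rceil,\quad D=\lfloor k/\sqrt{\ln k}\rfloor,\quad g=\lfloor\tfrac14\log\ln k\rfloor,\quad N=k-m-2^g(D+m).$$
Then $z^m\to1$, $z^D\to0$ and $N\sim k$.

For large $k$ there is a $k$-periodic word $y$ such that:

1. factors of length $m$ starting at different residues modulo $k$ are different;
2. each factor of length $m$ contains each letter at most $(1/q+k^{-1/5})m$ times.

Indeed, a random period violates property 1 with probability at most $k^22^{-m/2}$, by the forest argument used for (5). It violates property 2 with probability at most $kq\exp(-2k^{1/10})$, by Hoeffding's inequality.

Call a cut $p$ of $x$ *clean* if $k+D\le p<|x|$ and $x(p-k-D,p-k+m]$ is a factor of $y$. At a clean cut, call a length $\ell\in[k,k+D]$ *allowed* if $x_{p-\ell+1}\ne x_{p+1}$. Insertions to the right of $p$ affect neither notion.

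By property 1, the first $m$ letters of the copy determine $\ell$. By property 2, grouping the lengths into blocks of $m$ gives
$$\sum_{\ell\text{ allowed}}z^\ell\ge A,\qquad\text{where }A=\Big(1-\frac1q-o(1)\Big)\frac{z^k}{1-z}$$
does not depend on the cut. Note that $NA\to(1-1/q)/(2\beta)>1/e$.

**The construction.** To *process a clean cut with budget $j$*, either do nothing or, if $j\ge1$, do the following.

1. Duplicate with an allowed length at that cut $p$.
2. Select the leftmost $N$ clean cuts $p+r$ with $m\le r<k$.
3. Process the selected cuts from right to left, each with budget $j-1$.

Start with $y(0,n]$, where $k\mid n$. Process all its cuts $k+D\le p<n$ from right to left, each with budget $g$.

We check that step 2 is possible. At the outermost level, the context $x(p-k-D,p]$ is a factor of $y$. If a context is a concatenation of $b$ factors of $y$, then the context followed by the copy is a concatenation of at most $2b$ such factors. This word contains the contexts of the cuts in step 2. So it always has fewer than $2^g$ joints. Each joint prevents at most $D+m$ cuts from being clean, leaving at least $N$.

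**Different choices give different words.** Read the result from left to right. At a cut being processed, the next unread letter equals the letter that originally followed the cut exactly when nothing was inserted. Otherwise the next $m$ letters are the start of the copy, and they determine its length. This determines the copy and its selected cuts, which we decode recursively.

**Counting.** Give each inserted letter weight $z$. Processing a cut with budget $j$ has total weight at least $1+W_j$, where
$$W_0=0,\qquad W_{j+1}=A(1+W_j)^N.$$
The sequence $u_j=NW_j$ is nondecreasing. There is a fixed $\delta>0$ such that, for large $k$ and as long as $u_j\le\ln^2k$,
$$u_{j+1}=NA\,(1+u_j/N)^N\ge(1+\delta)e^{u_j-1}.$$
Since $e^{u-1}\ge u$, the sequence exceeds $10$ after $O(1)$ steps. From then on, $u_{j+1}\ge u_j^2$ until it exceeds $\ln^2k$. This takes $O(\log\log\log k)=o(g)$ steps.

Thus $W_g>(\ln^2k)/k$, and so $z(1+W_g)>1$ for large $k$. The constructed words descend from $y(0,k]$ and satisfy
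$$\sum_x z^{|x|}\ge z^n(1+W_g)^{n-k-D}\longrightarrow\infty\qquad(n\to\infty).$$
Hence $2^{\mathrm{cap}}\ge1/z$, that is, $\Lambda\ge\beta k^2/\ln k$. Letting $\beta$ increase to $(1-1/q)e/2$ proves Theorem 2. ∎

## 5. Proof of Theorem 3

### Upper bound

Let $\hat x$ be $x$ with each run of equal letters collapsed to one letter. Duplicating a constant factor does not change $\hat x$. Duplicating a nonconstant factor $v$ duplicates $\hat v$ in $\hat x$, with its last letter omitted if it equals the first. In either case the duplicated factor of $\hat x$ has length at least $2$.

So the collapsed descendants of $s$ arise from $\hat s$ by duplications of length $\ge2$. Apply (4) with $k=2$, $\eta=0.32$ and $z=0.518$. Its hypothesis reads $0.268324\le0.26874\ldots$, so the collapsed words have growth rate less than $3.37$.

Expanding letters into runs substitutes $z/(1-z)$ for $z$ in the generating function. This adds $1$ to the growth rate, giving $2^{\mathrm{cap}}<4.37$.

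### Lower bound

We use five types of cut. In each row, $a,b,c$ stand for any three distinct letters. The last column lists the types of the cuts strictly inside the new copy, from left to right.

| Type | Letters before the cut | Next letter | Factor duplicated | Types inside the copy |
|---|---|---|---|---|
| 1 | $abc$ | $a$ | $bc$ | 3 |
| 2 | $abc$ | $b$ | $abc$ | 1, 1 |
| 3 | $abcb$ | $c$ | $abcb$ | 2, 4, 2 |
| 4 | $abcb$ | $a$ | $cb$ | 5 |
| 5 | $abcbc$ | $b$ | $abcbc$ | 1, 1, 2, 3 |

To process a cut, repeat the following any finite number of times, possibly zero: insert the listed copy at that cut, then process its inner cuts from right to left. The cut keeps its assigned type throughout. Repetition is legal because the letters before the cut never change. We allow only finitely many insertions in all.

In every row, the first letter of the copy differs from the listed next letter. So the choices can be decoded from left to right, as in Section 4. No insertion creates two equal adjacent letters.

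Let $X_i$ be the generating function, in $\xi$, of the words inserted at a cut of type $i$. Then
$$X_1=\frac1{1-\xi^2X_3},\qquad X_2=\frac1{1-\xi^3X_1^2},\qquad X_5=\frac1{1-\xi^5X_1^2X_2X_3},$$
$$X_4=\frac1{1-\xi^2X_5},\qquad X_3=\frac1{1-\xi^4X_2^2X_4}.$$

Suppose $X_1$ converges at $\xi=0.526$. Every type is reachable from type 1, so all five series converge and all five denominators are positive. Starting from $X_3\ge1$, apply the equations repeatedly in the displayed order, rounding down. This gives the following lower bounds.

| Round | $X_1$ | $X_2$ | $X_5$ | $X_4$ | $X_3$ |
|---|---|---|---|---|---|
| 1 | 1.38 | 1.38 | 1.11 | 1.44 | 1.26 |
| 2 | 1.53 | 1.51 | 1.21 | 1.50 | 1.35 |
| 3 | 1.59 | 1.58 | 1.27 | 1.54 | 1.41 |
| 4 | 1.63 | 1.63 | 1.32 | 1.57 | 1.46 |
| 5 | 1.67 | 1.68 | 1.37 | 1.61 | 1.53 |
| 6 | 1.73 | 1.77 | 1.48 | 1.69 | 1.68 |
| 7 | 1.86 | 2.01 | 1.88 | 2.08 | 2.70 |

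Now $X_1\ge3.9$, so $\xi^3X_1^2>1$, a contradiction.

Thus the descendants of $abca$ with no equal adjacent letters have growth rate at least $1/0.526>1.9$. Expanding letters into runs raises this above $2.9$. Full expressiveness transfers the bound to every seed with $q\ge3$. ∎

From the seed $012$, this construction uses only duplications of length at most $5$.

## 6. Proof of Theorem 4

Call a word *admissible* if its $i$-th letter lies in $\Sigma_i$ for every $i$, with indices modulo $d$. A duplication shifts letters by $k$ and copies them over distance $K$, so all descendants are admissible. There are $Q$ admissible words of length $k$. Hence $\Lambda\le Q$.

The next lemma extends the letter-pushing argument that [1] gives for $d=1$.

**Lemma 8.** Every admissible word is a factor of a descendant of $s$.

*Proof.* Call an admissible word *rich* if it has length at least $K$ and, for every $r$, contains every letter of $\Sigma_r$ at a position congruent to $r$. The seed is rich. We show that if $x$ is rich and $b\in\Sigma_{|x|}$, then $x$ has a descendant $x'b$ with $x'$ rich.

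Choose an occurrence of $b$ followed by $D$ letters, where $d\mid D$. Duplicating at the last cut increases $D$ by $k$. Do this at least once, and until $k'\mid D$.

If the occurrence is at position $i$ and $D\ge k'$, duplicate at the cut $\max\{K,i+k'\}$. This is legal, and it creates a copy of $b$ followed by $D-k'$ letters. Repeat with this copy until $D=0$. The final $b$ is an inserted letter, so the word before it is rich.

Now pad the desired word on the right to an admissible word of length congruent to $|s|$ modulo $d$, and produce its letters from right to left. ∎

So any admissible word may serve as the seed in a lower bound.

### The exact value

Suppose $K\ge kQ$. List the admissible words of length $k$ as $B_1,\ldots,B_Q$. Let $u$ be an admissible word of length $K$ beginning with $B_1\cdots B_Q$. We claim that
$$uB_{c_1}\cdots B_{c_n}\in S(u)\qquad\text{whenever }1\le c_i\le\min\{i,Q\}\text{ for all }i.$$

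Use induction on $n$, the case $n=0$ being trivial. Let $i$ be the largest index with $c_i=i$. It exists because $c_1=1$. Deleting $c_i$ leaves a sequence satisfying the same conditions, since $c_j\le j-1$ for $j>i$. Duplicating at the cut $K+(i-1)k$ reinserts $B_i$ in the right place. This proves the claim.

For $n\ge Q$ there are $Q!\,Q^{n-Q}$ such words. Hence $\Lambda=Q$.

### The general bounds

Erase all positions in residue classes with $|\Sigma_r|=1$. Duplications become duplications with parameters $(ak/d,ak'/d)$, and every duplication of the shortened word arises in this way. Erasure is injective on admissible words of a given length. It therefore preserves the number of $T$-step descendants, and hence $\Lambda$. It also preserves $L$ and $Q$.

We may thus assume that $|\Sigma_r|\ge2$ for all $r$, so that $L=K$. The upper bound now follows from (3).

For a uniformly random admissible word $u$ of length $K$, the expected distance in (1) is at least $k/2$. Thus
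$$\Lambda\ge k/2.\tag{9}$$

For a second lower bound, let $u,u'$ be independent uniformly random admissible words of length $K$, and put $X_0=uu'$. Independently, choose $J_1,\ldots,J_T$ independent and uniform in $\{0,\ldots,k'\}$. Obtain $X_t$ by duplicating $X_{t-1}$ at the cut $K+J_t$. The prefix $u$ never changes.

Call $j\in\{0,\ldots,k'\}$ a *match* of $X_t$ if $X_t(K+j,K+j+k]=u(j,j+k]$. Then $J_t$ is a match. Let $Z_t$ be the number of matches greater than $J_t$.

Condition on the cuts. By induction, for $1\le i\le K$, the letter of $X_t$ at position $K+i$ is a copy of a specified variable $u_h$ or $u'_h$, with $h\le i$ and $h\equiv i\pmod k$. Moreover, $h<i$ if $i>J_t+k$, because that letter has just been shifted.

A match at $J_t+r$, with $r\ge1$, requires this letter to equal $u_i$ for $\min\{r,k\}$ consecutive indices $i>J_t+k$. These equations involve disjoint pairs of distinct independent variables. They all hold with probability at most $2^{-r}$ if $r<k$, and with probability $1/Q$ if $r\ge k$. Therefore
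$$\mathbb EZ_t\le1+k'/Q.$$
A nonnegative integer variable of mean at most $\mu$ has entropy at most $\log(e(1+\mu))$. Hence $H(Z_t)\le\log(e(2+k'/Q))$.

The pair $(X_t,Z_t)$ determines $J_t$ and $X_{t-1}$. Consequently,
$$T\log(k'+1)=H(J_1,\ldots,J_T\mid X_0)\le H(X_T\mid X_0)+T\log\big(e(2+k'/Q)\big).$$
So for each $T$, some value of $X_0$ has at least $\big((k'+1)/(e(2+k'/Q))\big)^T$ descendants after $T$ steps. One of the finitely many values works for infinitely many $T$. By Lemma 8,
$$\Lambda\ge\frac{k'+1}{e(2+k'/Q)}\ge\frac{\min\{k',Q\}}{3e}.$$

Together with (9), this gives
$$\min\{K,Q\}\le k+\min\{k',Q\}\le(2+3e)\Lambda<11\Lambda.$$
This proves Theorem 4. ∎
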